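\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\nor}{\vartriangleleft}

\begin{document}
\title{On Two-Element Bases of Solvable Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof that a solvable group acting faithfully and coprimely
on a finite vector space has a base of size two. For primitive groups the
base is built by a recursion along the fixed spaces of abelian subgroups of
one extraspecial group. The proof needs neither estimates for group orders
nor a computer.
\end{abstract}

\section{Introduction}
A base for a linear group $G\leq GL(V)$ is a list of vectors whose pointwise
stabilizer in $G$ is trivial. If $V$ is finite and $x,y$ is a base, then one
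of the orbits $Gx$, $Gy$ has at least $|G|^{1/2}$ elements. I.~M.~Isaacs
\cite{isaacs} asked about orbits of this size in coprime actions.

For solvable $G$ with $(|G|,|V|)=1$, three vectors suffice by a theorem of
\'A.~Seress \cite{seress}. Two vectors were shown to suffice for
supersolvable groups by T.~R.~Wolf \cite{wolf}, and for groups of odd order
by A.~Moret\'o and Wolf \cite{moreto} (when $|V|$ is odd) and by S.~Dolfi
\cite{dolfi05}. The solvable case was settled by Dolfi \cite{dolfi08}, by
E.~P.~Vdovin \cite{vdovin}, and by Z.~Halasi and K.~Podoski \cite{HP}. Both
\cite{dolfi08} and \cite{HP} use computer calculations. Later Halasi and
Podoski \cite{HP2} removed the solvability assumption, using the
classification of finite simple groups.

Our purpose is to give a simpler proof of the main theorem of \cite{HP}.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime, $V$ a finite vector space over $\FF p$, and
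$G\leq GL(V)$ a solvable group of order prime to $p$. Then
$C_G(x)\cap C_G(y)=1$ for some $x,y\in V$.
\end{thm}

Only textbook results are used in the proof. A remark at the end adapts it
to $p=2$.

The new ingredient is Theorem \ref{thm:step}. It turns a base $x,y$ on a
subspace into a base $x',x$ on a larger subspace, so the two vectors exchange
their roles at each step. As a result, the primitive case needs no regular
partitions, no bounds for fixed spaces and no separate treatment of field
automorphisms. Regular partitions are needed only for imprimitive linear
groups, and there only for primitive permutation groups.

Three ideas are taken from \cite{HP}. The first is to choose $x$ with a large
stabilizer in a normal subgroup, so that $C_G(x)$ permutes the eigenspaces of
that stabilizer. The second is the use, in characteristic $3$, of a vector
with three components and of the fact that a $3'$-group acting on three
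subspaces fixes one of them. The third is the construction in Section
\ref{sec:imprim}. Everything we need is proved here.

We argue by induction on $\dim V$. Thus in Sections \ref{sec:prim} and
\ref{sec:imprim}, $G$ and $V\neq0$ are as in Theorem \ref{thm:main}, and the
theorem is assumed in smaller dimensions. We always take the vectors given by
induction to be non-zero, since replacing $0$ by another vector cannot
enlarge a stabilizer. We shall also use that if a linear map $g$ has order
$n$ prime to $p$, then for $c\in\FF p$
\begin{equation}\label{eq:shear}
gu=u\neq0\quad\textrm{and}\quad gv=v+cu\qquad\textrm{imply}\qquad c=0,
\end{equation}
because $v=g^nv=v+ncu$.

\section{Regular partitions for primitive solvable groups}
A partition of $\Omega$ is called $H$-regular for
$H\leq\textup{Sym}(\Omega)$ if no element $h\neq1$ of $H$ stabilizes every
part. Empty parts are allowed. We start with a standard fact, which will be
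used again in Section \ref{sec:prim}.

\begin{lem}\label{lem:odd}
A solvable irreducible group $1\neq L\leq GL(n,2)$ has a normal subgroup $R$
of odd order which fixes no non-zero vector.
\end{lem}
\begin{proof}
Let $R$ be a minimal normal subgroup, so $|R|$ is a prime power. The fixed
space of $R$ is proper and $L$-invariant, hence zero. Therefore $R$ is not a
$2$-group.
\end{proof}

The next theorem is known; in \cite[Section 2]{HP} it is obtained from a list
of nine constructions. For related results see \cite{gluck,seress}.

\begin{thm}\label{thm:perm}
Let $H\leq\textup{Sym}(\Omega)$ be a finite primitive solvable group, and let
$p$ be an odd prime not dividing $|H|$. Then $\Omega$ has an $H$-regular
partition into at most $p$ parts.
\end{thm}
\begin{proof}
We may assume $|\Omega|>2$. As $H$ is primitive and solvable, $\Omega$ is an
affine space over a prime field $\FF r$, $r\neq p$, the group $H$ consists of
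affine maps, and its point stabilizers are irreducible linear groups. Fix an
affine basis $B=\{b_0,\ldots,b_n\}$. Every point is uniquely of the form
$\sum\lambda_ib_i$ with $\sum\lambda_i=1$, and an affine map stabilizing $B$
just permutes the coordinates $\lambda_i$. Let $T$ be the set of points having
exactly three non-zero coordinates, the last of which has an even index.

We claim that if $h\in H$ stabilizes $B$ and $T$, then it fixes $b_i$ for all
$i\geq3$. View $h$ as a permutation of the indices. Every three-element set
$I=\{i,j,l\}$ is the support of a point, namely $b_i+b_j-b_l$, so $\max I$
and $\max h(I)$ have the same parity. Suppose that the largest index $m$ moved
by $h$ is at least $3$. Choose $I\subseteq\{0,\ldots,m-1\}$ containing $m-1$
and $h^{-1}(m)$. Then $\max I=m-1$ and $\max h(I)=m$. This contradiction
proves the claim.

If $p\geq5$, the claim shows that $\{b_0\}$, $\{b_1\}$,
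$B\setminus\{b_0,b_1\}$, $T$ and the rest of $\Omega$ form a regular
partition. If $r\geq5$, then so do $B$, $T\cup\{2b_0-b_1\}$ and the rest.
Indeed, an element stabilizing these parts fixes $2b_0-b_1$, the only point
of its part with just two non-zero coordinates. As $2\neq-1$, it fixes $b_0$
and $b_1$.

There remains $p=3$, $r=2$, $n\geq2$. Take $B$, $T$ and the rest, and suppose
that $1\neq h\in H$ stabilizes them. Since $3\nmid|H|$, the element $h$ swaps
two of $b_0,b_1,b_2$ and fixes the third, which we take as the origin. Then
$h$ is an involution in the irreducible group $H_0$, and
$(h-1)\Omega=\langle u\rangle$ for some $u\neq0$. Let $R\nor H_0$ be given by
Lemma \ref{lem:odd}, and let $c\in R$. The element $d=h\cdot chc^{-1}$ lies in
$R$, so its order is prime to $6$. It is trivial on $\Omega/U$, where
$U=\langle u,cu\rangle$, and also on $U$, because $|GL(U)|$ divides $6$. Hence
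$d=1$. Thus every $c\in R$ commutes with $h$ and so fixes $u$, a
contradiction.
\end{proof}

\section{Primitive linear groups}\label{sec:prim}
In this section $G$ is irreducible and primitive. Let $Z$ be maximal among the
abelian normal subgroups of $G$. By Clifford's theorem $V$ is a homogeneous
$Z$-module, so $Z$ spans a field $k\subseteq\textup{End}(V)$. In particular
$Z$ is cyclic, and its non-identity elements fix no non-zero vector.

Suppose first that $C_G(Z)=Z=\langle z\rangle$. Take any $x\neq0$ and put
$y=zx$. If $g\in G$ fixes $x$ and $y$, then $gzg^{-1}x=zx$, so $gzg^{-1}=z$.
Thus $g\in Z$, and $g=1$. From now on we assume that $C_G(Z)\neq Z$.

\subsection{An extraspecial normal subgroup}
We need only the following piece of the classical structure theory of
primitive solvable groups (compare \cite[\S1]{MW}).

\begin{thm}\label{thm:E}
For some prime $r$ there is an extraspecial $r$-group $E\nor G$ such that
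$E\leq C_G(Z)$ and $Z(E)\leq Z$. If $r$ is odd, then $E$ has exponent $r$.
\end{thm}
\begin{proof}
Let $E$ be minimal among the normal subgroups of $G$ contained in $C_G(Z)$ but
not in $Z$. By the maximality of $Z$, the group $E$ is non-abelian and
$Z(E)=E\cap Z$. So $Z(E)$ contains every proper subgroup of $E$ which is normal
in $G$. In particular $E'\leq Z(E)$, so $E$ is nilpotent. Its Sylow subgroups
are not all central, so $E$ is an $r$-group, and $\Phi(E)\leq Z(E)$. Now
$[e,f]^r=[e^r,f]=1$ for $e,f\in E$, so the cyclic group $E'$ has order $r$.

Put $l=r$ if $r$ is odd, and $l=4$ if $r=2$. Since $r$ divides $\binom l2$,
the map $e\mapsto e^l$ is a homomorphism from $E$ to the cyclic group $Z(E)$.
As $E/Z(E)$ is not cyclic, the kernel is not contained in $Z(E)$, so it is
$E$. For odd $r$ this finishes the proof.

Let $r=2$. Then $E'=\{\pm1\}$ contains all squares of elements of $E$. Hence
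$M=E/E'$ is an $\FF2G$-module. All its proper submodules lie in $M_0=Z(E)/E'$,
and $|M_0|\leq2$. If $g\in G$, $e\in E$ and $geg^{-1}=ec$ with $c\in Z(E)$,
then squaring gives $c=\pm1$. So the group $L$ induced by $G$ on $M$ acts
faithfully on the irreducible module $M/M_0$, and $L\neq1$ since
$|M/M_0|>2$. For $R\nor L$ as in Lemma \ref{lem:odd} we have
$M=[M,R]\oplus C_M(R)$. These submodules cannot both be proper, and
$C_M(R)\neq M$. Hence $M_0\leq C_M(R)=0$, that is, $Z(E)=E'$.
\end{proof}

Let $Z(E)=\langle\zeta\rangle$. By the structure of extraspecial groups
\cite[Section 5.5]{gorenstein}, $E$ is a product of pairwise commuting
subgroups
\[
E=Q\,\langle a_1,t_1\rangle\cdots\langle a_m,t_m\rangle,\qquad
a_i^r=t_i^r=1,\qquad a_it_i=\zeta t_ia_i,
\]
where either $Q=Z(E)$, or $r=2$ and $Q$ is the quaternion group of order $8$.

\subsection{Finding $x,y\in V$ in case $m=0$}
Here $E$ is the quaternion group, and we use a tensor product argument of the
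kind found in \cite{LS} and \cite[Section 3]{HP2}. The $\FF p$-span of $E$ is
a quaternion algebra, hence isomorphic to $M_2(\FF p)$. So $V=P\otimes U$,
where $\dim P=2$ and this algebra is $\textup{End}(P)\otimes1$. By the
Skolem--Noether theorem every $g\in G$ has the form $g_1\otimes g_2$, with
factors unique up to scalars. For $i=1,2$ the possible factors $g_i$ form a
group $G_i$. It is a solvable $p'$-group, as $G_i/\FF p^*$ is a quotient of
$G$. By induction $G_2$ has a base $u,v\in U$.

\begin{thm}
Let $w_1,w_2$ be a basis of $P$, and put
\[
x=w_1\otimes u,\qquad y=w_1\otimes v+w_2\otimes u.
\]
Then $x,y$ is a base for $G$.
\end{thm}
\begin{proof}
Let $g=g_1\otimes g_2\in G$ fix $x$ and $y$. After rescaling the factors,
$g_1w_1=w_1$ and $g_2u=u$. If $g_1w_2=\alpha w_1+\beta w_2$, then
\[
y=gy=w_1\otimes(g_2v+\alpha u)+\beta w_2\otimes u.
\]
So $\beta=1$, and $\alpha=0$ by (\ref{eq:shear}). Thus $g_1=1$ and $g_2v=v$,
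whence $g_2=1$.
\end{proof}

\subsection{Finding $x,y\in V$ in case $m\geq1$}
For $0\leq j\leq m$ put
\[
A_j=\langle a_{j+1},\ldots,a_m\rangle,\qquad V_j=C_V(A_j),
\]
so $V_m=V$. The group $E$ is $k$-linear, and $\zeta\in k$ is a primitive
$r$-th root of unity. So for $j<m$ the element $a_{j+1}$ is diagonalizable on
$V_{j+1}$, and $t_{j+1}$ permutes its $r$ eigenspaces cyclically. This gives
\[
V_{j+1}=V_j\oplus t_{j+1}V_j\oplus\cdots\oplus t_{j+1}^{r-1}V_j.
\]
In particular $0<V_0<V$. The subspaces $eV_j$ $(e\in E)$ are the common
eigenspaces of $A_j$ over $k$, and each of them has stabilizer $C_E(A_j)$ in
$E$. The space $V$ is the direct sum of these eigenspaces. The non-zero
components of a vector in this decomposition will be called its
$j$-components.

\begin{lem}\label{lem:comp}
Suppose that $C_E(x)=A_j$, and let $g\in C_G(x)$.
\begin{enumerate}
\item The element $g$ stabilizes $V_j$ and the orbit $Ex$. If $g$ fixes a
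vector, then it permutes its $j$-components, and fixes its component in $V_j$.
\item If $g$ is trivial on $V_j$ and fixes $tx$, where $t\in E$, then
$gtg^{-1}\in tA_j$ and $g$ is trivial on $tV_j$.
\end{enumerate}
\end{lem}
\begin{proof}
As $g$ normalizes $C_E(x)=A_j$, it stabilizes $V_j$. For $e\in E$ it sends
$ex$ to $(geg^{-1})x$ and $eV_j$ to $(geg^{-1})V_j$, which proves part 1. In
part 2 we have $gtg^{-1}x=tx$, so $gtg^{-1}=ta$ with $a\in A_j$. Hence
$gtw=taw=tw$ for $w\in V_j$.
\end{proof}

Call a pair $(x,y)$ of non-zero vectors of $V_j$ \emph{$j$-good} if
\begin{itemize}
\item[(a)] $C_E(x)=A_j$;
\item[(b)] $C_G(x)\cap C_G(y)$ acts trivially on $V_j$;
\item[(c)] $y\notin Ex$.
\end{itemize}
An $m$-good pair is a base for $G$. By the next theorem, it is enough to find
a $j$-good pair for a single value of $j$.

\begin{thm}\label{thm:step}
Let $(x,y)$ be $j$-good, where $j<m$. Put $t=t_{j+1}$ and
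\[
x'=tx+\sum_{0\leq i<r,\ i\neq1}t^iy.
\]
Then $(x',x)$ is $(j+1)$-good.
\end{thm}
\begin{proof}
The displayed summands are the $j$-components of $x'\in V_{j+1}$. By (c), the
only one lying in $Ex$ is $tx$.

Let $e\in C_E(x')$. It permutes the components and stabilizes $Ex$, so it
fixes $tx$. Thus $e=tat^{-1}=\mu a$ for some $a\in A_j$ and $\mu\in Z(E)$.
This element stabilizes $V_j$, so $y=ey=\mu y$ and $\mu=1$. Hence
$e\in C_{A_j}(t)=A_{j+1}$, which proves (a) for the new pair. Condition (c)
follows, since $C_E(x')$ and $C_E(x)$ have different orders.

Now let $g\in G$ fix $x$ and $x'$. By part 1 of Lemma \ref{lem:comp} it fixes
$y$ and $tx$. So it is trivial on $V_j$, and by part 2 we have $gtg^{-1}=ta$
with $a\in A_j$. Writing $at=\lambda ta$ with $\lambda\in Z(E)$, we get
\begin{equation}\label{eq:phase}
g(t^iw)=(ta)^iw=\lambda^{i(i-1)/2}\,t^iw\qquad(w\in V_j,\ 0\leq i<r).
\end{equation}
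If $r=2$, the exponent of $\lambda$ is always zero. If $r>2$, then $g$
stabilizes $t^2V_j$, so it fixes the component $t^2y$, and $\lambda=1$. In
both cases $g$ is trivial on $V_{j+1}$.
\end{proof}

At $j=0$, two of the three conditions come from the induction hypothesis.

\begin{lem}\label{lem:start}
For every non-zero $w\in V_0$ we have $C_E(w)=A_0$ and $Ew\cap V_0=Qw$.
Moreover, there are non-zero $x,y\in V_0$ satisfying \textup{(a)} and
\textup{(b)} with $j=0$.
\end{lem}
\begin{proof}
If $e\in E$ and $ew\in V_0$, then $eV_0=V_0$, so
$e\in C_E(A_0)=Q\times A_0$. Also $C_Q(w)=1$, as every non-trivial subgroup
of $Q$ contains $\zeta$. This gives the first statement. By induction, the
group induced on $V_0$ by its stabilizer in $G$ has a base $x,y$. Since
$C_G(x)$ stabilizes $V_0$, condition (b) holds.
\end{proof}

\subsubsection{Case $(p,r)\neq(3,2)$}
\begin{thm}\label{thm:generic}
If $(p,r)\neq(3,2)$, then there is a $0$-good pair.
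\end{thm}
\begin{proof}
Take $x,y$ from Lemma \ref{lem:start}. We have to move $y$ out of $Qx$ while
keeping (b). If $Q=Z(E)$, put $c=-1$ for odd $r$, and $c=2$ for $r=2$. Then
$c\in\FF p^*\setminus Q$, so one of $y$ and $cy$ lies outside $Qx$.

If $Q$ is the quaternion group, then $p\geq5$, and $\dim V_0\geq2$ because $Q$
is faithful on $V_0$. Choose a two-dimensional $\FF p$-subspace of $V_0$
containing $x$ and $y$. Any of its $p^2-p$ vectors outside $\FF px$ can replace
$y$, and $p^2-p>8=|Qx|$.
\end{proof}

\subsubsection{Case $(p,r)=(3,2)$}
Now $Q$ may be transitive on $V_0\setminus\{0\}$, so there need not be a
$0$-good pair. If $m=1$ and $x,y$ are as in Lemma \ref{lem:start}, then
$x,\ y+t_1x$ is a base. Indeed, by Lemma \ref{lem:comp} an element fixing
these vectors fixes $y$ and $t_1x$, so it is trivial on
$V_0\oplus t_1V_0=V$. The following theorem completes the primitive case.

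\begin{thm}
If $(p,r)=(3,2)$ and $m\geq2$, then there is a $2$-good pair.
\end{thm}
\begin{proof}
On $V_2=V_0\oplus t_1V_0\oplus t_2V_0\oplus t_1t_2V_0$ consider the maps
\[
\rho=1+(1+a_1)(1+a_2),\qquad\rho^*=1+(1+t_1)(1+t_2).
\]
Thus $\rho$ is $-1$ on $V_0$ and $1$ on the other three summands. Take
$0\neq w\in V_0$ and put $w^*=(1+t_1)(1+t_2)w$. Then $\rho w=-w$,
$\rho^*w^*=-w^*$ and $\rho w^*=\rho^*w=w+w^*$. So $\rho\rho^*$ permutes $w$,
$w^*$, $-w-w^*$ in a cycle of length $3$. As $3\nmid|G|$, the maps $\rho$ and
$\rho^*$ are not both restrictions of elements of $G$. Exchanging $a_i$ with
$t_i$ for $i=1,2$ exchanges $\rho$ with $\rho^*$, and leaves $A_2$ and $V_2$
unchanged. So we may assume that no element of $G$ restricts to $\rho$.

The elements of $G$ stabilizing both $V_0$ and $V_2$ form a $3'$-group $N$. It
permutes the other three summands, so it stabilizes one of them. Hence we can
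write $\{t_1,t_2,t_1t_2\}=\{s,t,st\}$, where $sV_0$ is $N$-invariant. Take
$x,y$ from Lemma \ref{lem:start} and put
\[
x'=y+sx+tx.
\]
We show that $(x',x)$ is $2$-good.

The $2$-group $C_E(x')$ permutes the three $0$-components of $x'$, so it fixes
one of them. Therefore it lies in $C_E(A_0)$, and fixes all three. Thus
$C_E(x')=A_0\cap C_E(sx)\cap C_E(tx)$. This consists of the elements of $A_0$
commuting with $s$ and $t$, so it is $A_2$. This proves (a), and (c) follows
from $|C_E(x')|\neq|C_E(x)|$.

Let $g\in G$ fix $x$ and $x'$. Applying part 1 of Lemma \ref{lem:comp} to both
vectors, we get $g\in N$. So $g$ fixes the components $y$ and $sx$, hence also
$tx$. It follows that $g$ is trivial on $V_0$. By part 2 of the lemma it is
trivial on $sV_0$ and $tV_0$, and $gsg^{-1}=sa$, $gtg^{-1}=ta'$ with
$a,a'\in A_0$. For $w\in V_0$ we obtain
$g(stw)=sata'w=\varepsilon\,stw$, where the sign $\varepsilon$ is given by
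$at=\varepsilon ta$. If $\varepsilon=-1$, then $(st)^{-1}g(st)$ restricts to
$\rho$, which was excluded. So $g$ is trivial on $V_2$.
\end{proof}

\section{Imprimitive linear groups}\label{sec:imprim}
If $G$ is reducible, then by Maschke's theorem $V$ is a direct sum of two
proper submodules. By induction the groups induced on them have bases
$x_1,y_1$ and $x_2,y_2$. Then $x_1+x_2,\ y_1+y_2$ is a base for $G$.

Finally, let $G$ be irreducible and imprimitive. Choose a decomposition
$V=W_1\oplus\cdots\oplus W_n$ into non-zero subspaces permuted by $G$, with
$n>1$ as small as possible. Then $G$ permutes the summands primitively. By
Theorem \ref{thm:perm} we can label each $W_i$ by some $c_i\in\FF p$ so that an
element of $G$ preserving the labels stabilizes every $W_i$. Pick $g_i\in G$
with $g_iW_1=W_i$. By induction, the group induced on $W_1$ by its stabilizer
has a base $u,v$. The following construction, from \cite[Section 4]{HP},
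finishes the proof of Theorem \ref{thm:main}.

\begin{thm}
The vectors
\[
x=\sum_{i=1}^ng_iu,\qquad y=\sum_{i=1}^ng_i(v+c_iu)
\]
form a base for $G$.
\end{thm}
\begin{proof}
Let $g\in G$ fix $x$ and $y$, and suppose that $gW_i=W_j$. Comparing
components in $W_j$, we see that $h=g_j^{-1}gg_i$ satisfies $hu=u$ and
$hv=v+(c_j-c_i)u$. By (\ref{eq:shear}) we have $c_i=c_j$. So $g$ preserves the
labels, and $j=i$. Now $h=g_i^{-1}gg_i$ stabilizes $W_1$ and fixes $u$ and $v$,
so it is trivial on $W_1$. Therefore $g$ is trivial on every $W_i$.
\end{proof}

\noindent\textbf{Remark}

\medskip\noindent
The method also gives the case $p=2$, first proved in \cite{dolfi05}. Here
$|G|$ and $r$ are odd, and only Theorems \ref{thm:perm} and
\ref{thm:generic} have to be replaced. For the first we can use Gluck's
theorem \cite[Corollary 1]{gluck} that for a permutation group of odd order
some subset has trivial setwise stabilizer.

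For the second, take $x,y$ from Lemma \ref{lem:start}. If this pair is not
$0$-good, then $y\in Z(E)x$. If moreover $r=3$, then $G$ centralizes $Z(E)$, so
we can and do replace $y$ by $0$ without losing (b). Put $t=t_1$ and
$x'=y+tx+t^{-1}x$. This vector has fewer than $r$ non-zero components, so the
$r$-group $C_E(x')$ fixes each of them. Hence
$C_E(x')=tA_0t^{-1}\cap t^{-1}A_0t=A_1$. An element of $G$ fixing $x$ and $x'$
is trivial on $V_0$, and having odd order it fixes $tx$ and $t^{-1}x$. Then
(\ref{eq:phase}) with $i=r-1$ gives $\lambda=1$. So $(x',x)$ is $1$-good, and
Theorem \ref{thm:step} applies.

\end{document}
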